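# Rigidity and sharp lower bounds for non-microstate bi-free entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlesworth and Skoufranis proved that non-microstate bi-free entropy is at least the free entropy of any tracial realization of the system. We determine all cases of equality, in any number of variables. At finite entropy the inequality is strict, even after optimizing over realizations, unless the system splits into an independent part and a Gaussian part. The gap can be infinite for pairs of almost maximal entropy. We also prove a lower bound, with optimal constant, that needs no realization. Four questions of Charlesworth and Skoufranis receive negative answers, already for one left and one right variable.

## 1. Introduction

Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_m)$, with $n,m\ge1$, be self-adjoint tuples in a C\*-probability space with state $\varphi$. Put $d=n+m$. We assume throughout that $(X,Y)$ is *tracially bi-partite*: each $X_i$ commutes with each $Y_j$, and $\varphi$ is tracial on the algebra generated by either tuple.

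The left conjugate variables $\zeta_1,\dots,\zeta_n\in L^2(\varphi)$ of [CS] are defined by
$$\varphi(p(X)q(Y)\zeta_i)=\sum_{p=p_1X_ip_2}\varphi(p_1(X)q(Y))\,\varphi(p_2(X))\tag{1}$$
for all formal monomials $p,q$. The right conjugate variables $\zeta_{n+1},\dots,\zeta_d$ are defined symmetrically, and $\Phi^*(X\sqcup Y)=\sum_k\|\zeta_k\|^2$.

Let $X(t)=X+\sqrt t\,S$ and $Y(t)=Y+\sqrt t\,T$, where the $S_i$ and $T_j$ are standard left and right semicircular variables, bi-free from each other and from $(X,Y)$. The non-microstate bi-free entropy is
$$\chi^*(X\sqcup Y)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac d{1+t}-\Phi^*(X(t)\sqcup Y(t))\Big)dt.\tag{2}$$
We write $\chi(X\sqcup Y)$ for the microstate bi-free entropy of [CS2]. For a tracial tuple $z$, the symbols $\Phi^*(z),\chi^*(z),\chi(z)$ denote Voiculescu's free quantities [V2, V5].

A **lift** of $(X,Y)$ is a self-adjoint $d$-tuple $z=(x,y)$ in a tracial von Neumann algebra such that
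$$\varphi(X_{i_1}\cdots X_{i_p}Y_{j_1}\cdots Y_{j_q})=\tau(x_{i_1}\cdots x_{i_p}y_{j_q}\cdots y_{j_1})$$
for all $p,q\ge0$ and all indices.

### Previous results

The comparison theorem of Charlesworth and Skoufranis [CS, Theorem 6.12] states that every lift satisfies
$$\chi^*(z)\le\chi^*(X\sqcup Y).\tag{3}$$
They noted that equality is attained for independent systems and for bi-free central limit distributions. They asked whether the supremum over lifts always gives equality (Question 9.1), and whether $\chi(X\sqcup Y)=\chi^*(X\sqcup Y)$ (Question 9.3). Katsimpas and Skoufranis [KS] later extended the theory to the operator-valued setting. I know of no earlier sharpening of (3) or answer to Question 9.1.

In free probability, the failure of Connes embedding gives tuples with $\chi=-\infty<\chi^*$. OpenAI [O] recently obtained $-\infty<\chi<\chi^*$ using a large number of variables. Jekel's variant [J] uses more than $10^{15}$ variables. Viewed as one-sided systems, these examples answer Question 9.3 negatively. They do not address a single left-right pair or the cases of equality.

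### New results

A *semicircular family* is a tuple whose free cumulants of order at least three vanish. Its mean and covariance are arbitrary.

Call $z=(x,y)$ **split** if, after an orthogonal change of the $x$'s and an orthogonal change of the $y$'s, we can write $x=(x^0,x^1)$ and $y=(y^0,y^1)$ so that:

- the three families $x^0$, $y^0$ and $(x^1,y^1)$ are free;
- $(x^1,y^1)$ is a semicircular family.

Any of the subtuples may be empty.

**Theorem A.** For a lift $z$ of $(X,Y)$, let $z(t)=z+\sqrt t\,s$, where $s$ is a standard semicircular tuple free from $z$. The following are equivalent.

1. $z$ is split.
2. $\Phi^*(z(t))=\Phi^*(X(t)\sqcup Y(t))$ for all $t>0$.
3. This equality holds for infinitely many $t>0$.

Consequently, if $\chi^*(X\sqcup Y)>-\infty$, equality holds in (3) if and only if $z$ is split.

**Corollary B.** With suprema taken over lifts, and $\sup\emptyset=-\infty$,
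$$\chi(X\sqcup Y)=\sup_z\chi(z)\le\sup_z\chi^*(z)\le\chi^*(X\sqcup Y).\tag{4}$$
Suppose $\chi^*(X\sqcup Y)>-\infty$. Then the last inequality is strict if and only if there is no split lift. If also $n=m=1$, the following are equivalent:

- $\sup_z\chi^*(z)=\chi^*(X\sqcup Y)$;
- $\chi(X\sqcup Y)=\chi^*(X\sqcup Y)$;
- the law of $(X,Y)$ is a product measure or a translate of a bi-free central limit distribution.

The next bound does not use lifts. Let $A$ and $B$ be the tracial von Neumann algebras generated by $X$ and $Y$ in their respective GNS representations.

**Theorem C.** Suppose $\varphi(p(X)q(Y))=\tau(\rho\,(p(X)\otimes q(Y)))$ for all polynomials $p,q$, where $\rho\in L^1(A\bar\otimes B,\tau)_+$. Then
$$\chi^*(X\sqcup Y)\ge\chi^*(X)+\chi^*(Y)+\tau(\log\rho).$$
The coefficient $1$ of the nonpositive term $\tau(\log\rho)$ cannot be decreased.

Let $\sigma$ be the standard semicircle law. The largest bi-free entropy of a pair with both marginals equal to $\sigma$ is $\log(2\pi e)$.

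**Theorem D.** For every $\varepsilon>0$ there is a commuting pair $(X,Y)$, with marginals $\sigma$ and law $\mu\le2\,\sigma\otimes\sigma$, such that
$$\chi^*(X\sqcup Y)>\log(2\pi e)-\varepsilon,\qquad \chi^*(z)=-\infty\ \text{ for every lift }z.$$

Lifts do exist here, since a commuting pair is its own lift. Section 7 gives short counterexamples to Questions 3.11 and 8.1 of [CS]. Their Question 9.2, on a closed integral formula, is not settled here.

## 2. Standard facts

Put $I=\{1,\dots,n\}$ and $J=\{n+1,\dots,d\}$. For coordinates of $d$-tuples, $i$ ranges over $I$, $j$ over $J$, and $k,l$ over both. Let $\partial_k$ be the free difference quotients on $\mathbb C\langle Z_1,\dots,Z_d\rangle$. Write $M=W^*(z)$ and $M_t=W^*(z(t))$, and let $E_t$ be the conditional expectation onto $M_t$.

**(F1)** [V5] For a word $R$ in the $z_l(t)$ and elements of $M$,
$$\tau(s_kR)=\sqrt t\sum_{R=R_1z_k(t)R_2}\tau(R_1)\tau(R_2).\tag{5}$$
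For $t>0$, the free conjugate variables of $z(t)$ are the self-adjoint vectors $\xi_k(t)=t^{-1/2}E_ts_k$. If $z$ has conjugate variables $\xi_k$, then $\xi_k(t)=E_t\xi_k$. Adjoining a free family does not change conjugate variables.

**(F2)** [NSS] For $v\in\mathbb R^d$, the vector $v\cdot\xi(t)$ is the unique $\eta\in L^2(M_t)$ such that $\tau(\eta)=0$, $\kappa_2(z_k(t),\eta)=v_k$, and all cumulants $\kappa_r(z_{k_1}(t),\dots,z_{k_{r-1}}(t),\eta)$ with $r\ge3$ vanish.

**(F3)** [CS, Remark 2.24, Lemma 2.26, Theorems 4.5 and 6.12] Bi-free conjugate variables exist at every time $t>0$. Their orthogonal projections onto the $L^2$-space of their own side are the free conjugate variables of that side.

If $z$ lifts $(X,Y)$, then $z(t)$ lifts $(X(t),Y(t))$. Reversing the right-hand words identifies the bi-free $L^2$-space with
$$\mathcal H_t=\overline{\operatorname{span}}\{p(x(t))q(y(t))\}\subset L^2(M_t).$$
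It identifies $\zeta_k(t)$ with the projection of $\xi_k(t)$ onto $\mathcal H_t$. Thus
$$\Phi^*(z(t))-\Phi^*(X(t)\sqcup Y(t))=\sum_k\operatorname{dist}(\xi_k(t),\mathcal H_t)^2.\tag{6}$$

**(F4)** The free and bi-free $\chi^*$ are upper semicontinuous under convergence of moments of uniformly bounded tuples.

Indeed, Fisher information is the supremum of $\sum_k\big(2\operatorname{Re}\varphi(p_k\zeta_k)-\varphi(p_kp_k^*)\big)$ over polynomials $p_k$. By (1), at each time $t$ this is a supremum of continuous functions of the initial moments. The Cramér–Rao inequality bounds the integrand of (2) above by the integrable function $d/(1+t)-d/(c+t)$, with a uniform constant $c>0$. Fatou's lemma now applies. The free case is identical.

## 3. Proof of Theorem A

Suppose $z$ is split. In the corresponding coordinates, (F1) and (F2) show that each conjugate variable of $z(t)$ lies in $L^2(W^*(x^0(t)))$, lies in $L^2(W^*(y^0(t)))$, or is affine in $z(t)$. All such vectors belong to $\mathcal H_t$, so (6) gives condition 2. Condition 2 implies condition 3. Once the equivalence is proved, the entropy assertion follows by integrating (6).

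It remains to show that condition 3 implies condition 1.

### 3.1. Two lemmas

Fix $t>0$. The first lemma is a variant of Voiculescu's commutator identity and of the identity behind the free Poincaré inequality; see [V6, D].

**Lemma 1.** We have $\sum_k[z_k(t),\xi_k(t)]=0$ and $L^2(M)\cap L^2(M_t)=\mathbb C1$.

*Proof.* Put $c=t^{-1/2}\sum_k[z_k(t),s_k]$. For $a\in M$ and a monomial $Q$ in $z(t)$, formula (5) and traciality give
$$\tau(caQ)=\sum_k\sum_{Q=Q_1z_k(t)Q_2}\big(\tau(aQ_1)\tau(z_k(t)Q_2)-\tau(aQ_1z_k(t))\tau(Q_2)\big).$$
The sum telescopes to $\tau(a)\tau(Q)-\tau(aQ)$. Hence $E_t(ca)=\tau(a)-E_ta$, and this extends to $a\in L^2(M)$.

Taking $a=1$ gives $E_tc=0$, which is the first assertion. If $a\in L^2(M)\cap L^2(M_t)$, then $0=E_t(c)a=\tau(a)-a$. ∎

We use the standard Fock space decomposition (see [S])
$$L^2(M*W^*(s))=\bigoplus_w\mathcal F_w,\qquad \mathcal F_w=L^2(M)^{\otimes(|w|+1)}.$$
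Here $w$ runs over words in $\{1,\dots,d\}$, and $\mathcal F_\emptyset=L^2(M)$. Write $F_w$ for the components of a vector $F$.

Left and right multiplication by $M$ act on the first and last tensor factors. The semicircular variables act by
$$(s_kF)_w=\mathbf 1_{w=kw'}\,1\otimes F_{w'}+(\tau\otimes\mathrm{id})F_{kw},$$
$$(Fs_k)_w=\mathbf 1_{w=w'k}\,F_{w'}\otimes1+(\mathrm{id}\otimes\tau)F_{wk}.$$
The involution $F\mapsto F^*$ carries $\mathcal F_w$ onto the summand of the reversed word.

A word is *mixed* if it contains letters of both $I$ and $J$. A vector is *unmixed* if its components at mixed words vanish. Let $\Pi_I$ and $\Pi_J$ be the projections onto the summands indexed by nonempty words in $I$ and in $J$, respectively. Lemma 1 gives the following criterion.

**(Aff)** *If $F\in L^2(M_t)$ is unmixed and $\Pi_IF,\Pi_JF\in\operatorname{span}\{s_k\}$, then $F$ is affine in $z(t)$.*

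Indeed, subtracting a linear combination of the $z_k(t)$ leaves a vector in $L^2(M)\cap L^2(M_t)$.

**Lemma 2.** Suppose $F^1,\dots,F^d$ are unmixed and $\sum_k[z_k(t),F^k]=0$. Then there are scalars $b_{ij}$ such that
$$\Pi_JF^i=\sum_jb_{ij}s_j,\qquad \Pi_IF^j=\sum_ib_{ij}s_i.$$

*Proof.* Let $w=kw'=w''l$ be a mixed word. Only the creation terms contribute to the $w$-component of the commutator sum. Therefore
$$1\otimes F^k_{w'}=F^l_{w''}\otimes1.$$
Take $w=ivj$, where $v$ is a nonempty word in $J$. Since $F^j_{iv}=0$, we get $F^i_{vj}=0$. Thus $F^i$ vanishes on words in $J$ of length at least two. Symmetrically, $F^j$ vanishes on words in $I$ of length at least two.

The word $ij$ gives $1\otimes F^i_j=F^j_i\otimes1$. Hence $F^i_j=b\otimes1$ and $F^j_i=1\otimes b$ for some $b\in L^2(M)$. The word $ji$ then gives $1\otimes1\otimes b=b\otimes1\otimes1$, so $b$ is a scalar. ∎

### 3.2. The rigidity argument

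Let $\mathcal T$ be the infinite set of times in condition 3. By translation, assume $z$ is centered. Let $C$ be its covariance matrix and put $R_t=(C+t)^{-1}$.

The tuple $z(t)$ has covariance $C+t$, and its other cumulants are those of $z$. In particular, $\tau_t(P):=\tau(P(z(t)))$ is a polynomial in $t$ for every polynomial $P$.

Consider Voiculescu's liberation gradient [V6],
$$g_t=\sum_{i\in I}[z_i(t),\xi_i(t)].$$
For a monomial $P$, the conjugate relation gives
$$\lambda_t(P):=\tau(P(z(t))g_t)=\sum_i\sum_{P=P_1Z_iP_2}\big(\tau_t(P_1)\tau_t(Z_iP_2)-\tau_t(P_1Z_i)\tau_t(P_2)\big).\tag{7}$$
This too is a polynomial in $t$.

**Step 1: the liberation gradient is quadratic.**

Let $t\in\mathcal T$. By the multiplication rules, vectors of $\mathcal H_t$ are supported on words in which all $I$-letters precede all $J$-letters. A mixed word and its reverse cannot both have this property. Each $\xi_k(t)$ is self-adjoint and lies in $\mathcal H_t$ by (6), so it is unmixed.

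Lemmas 1 and 2 now give a matrix $\beta=\beta(t)$ with
$$\Pi_J\xi_i(t)=\sqrt t\sum_j\beta_{ij}s_j,\qquad \Pi_I\xi_j(t)=\sqrt t\sum_i\beta_{ij}s_i.\tag{8}$$
It is real, by self-adjointness. Put
$$a_i=\xi_i(t)-\sum_j\beta_{ij}z_j(t),\qquad a_j=\xi_j(t)-\sum_i\beta_{ij}z_i(t).$$
Lemma 1 gives $\sum_i[z_i(t),a_i]=-\sum_j[z_j(t),a_j]$. The left side is supported on words in $I$ and the right side on words in $J$, the empty word being allowed. Both sides therefore lie in $L^2(M)\cap L^2(M_t)=\mathbb C1$. Having trace zero, they vanish. Thus
$$g_t=W_t(z(t)),\qquad W_t:=\sum_{i,j}\beta_{ij}(t)[Z_i,Z_j].\tag{9}$$

We extend (9) to all $t>0$. The vectors $[z_i(t),z_j(t)]$ are linearly independent, as their components at the words $ij$ show. Define $\beta(t)$ for every $t>0$ by projecting $g_t$ orthogonally onto their span. The Gram matrix and the inner products with $g_t$ are polynomial in $t$. Hence $\beta$ is rational, with no poles in $(0,\infty)$.

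For each $P$, the rational function $\lambda_t(P)-\tau_t(PW_t)$ vanishes on $\mathcal T$, hence identically. So (9) holds for all $t>0$.

**Step 2: differentiating in time.**

We claim that, with every term evaluated at a time $t>0$,
$$\sum_{i,j}\Big(\dot\beta_{ij}[z_i,z_j]+\beta_{ij}[\xi_i,z_j]+\beta_{ij}[z_i,\xi_j]\Big)=0.\tag{10}$$

Let $s'$ be a new free standard semicircular tuple. Put $z'=z(t)+\sqrt h\,s'$, which has the law of $z(t+h)$. Adjoining $s'$ does not change $\xi_i(t)$. Substituting $z_i(t)=z_i'-\sqrt h\,s_i'$ in $g_t$, we obtain
$$\tau(P(z')g_t)=\lambda_{t+h}(P)-\sqrt h\sum_i(\tau\otimes\tau)\big(\partial_iP(z')(1\otimes s_i')-(s_i'\otimes1)\partial_iP(z')\big).$$
The last sum vanishes, by (5) for $s'$ and the identity $(\mathrm{id}\otimes\partial_i)\partial_i=(\partial_i\otimes\mathrm{id})\partial_i$. Consequently, (9) yields
$$\tau_{t+h}(PW_{t+h})=\tau\big(P(z')W_t(z'-\sqrt h\,s')\big).$$
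Expanding and using (5) again gives
$$\tau_{t+h}\Big(P\,\frac{W_{t+h}-W_t}{h}\Big)=\sum_{i,j}\beta_{ij}(t)\Big(\tau(P(z')[s_i',s_j'])-\theta_{ij}(t+h)\Big),$$
where
$$\theta_{ij}(u)=\tau\Big(P(z(u))\big([\xi_i(u),z_j(u)]+[z_i(u),\xi_j(u)]\big)\Big).$$
The conjugate relation shows that $\theta_{ij}$ is a polynomial in $u$. By freeness, $\tau(P(z')[s_i',s_j'])\to0$ as $h\downarrow0$. Taking this limit proves (10), since $P$ is arbitrary.

**Step 3: affine conjugate variables.**

Define
$$\mathsf B_t=\begin{pmatrix}0&\beta(t)\\ \beta(t)^T&0\end{pmatrix},\qquad \Gamma=\begin{pmatrix}1_n&0\\0&-1_m\end{pmatrix},$$
and
$$\mathcal E_t=\{v\in\mathbb R^d:v\cdot\xi(t)\text{ is affine in }z(t)\}.$$
For $t\in\mathcal T$ we claim that
$$\operatorname{ran}\mathsf B_t\subset\mathcal E_t,\qquad \Gamma\mathcal E_t=\mathcal E_t.\tag{11}$$

By (10), Lemma 2 applies to
$$F^i=\sum_j\big(\dot\beta_{ij}z_j(t)+\beta_{ij}\xi_j(t)\big),\qquad F^j=-\sum_i\beta_{ij}\xi_i(t).$$
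It shows that $\Pi_JF^i$ and $\Pi_IF^j$ are linear in $s$. By (8), so are $\Pi_IF^i$ and $\Pi_JF^j$. Thus every $F^k$ is affine by (Aff), which proves the inclusion in (11).

Next let $v=v_I+v_J\in\mathcal E_t$, with $v_I\in\mathbb R^I$ and $v_J\in\mathbb R^J$. By (8), both $\Pi_J(v_I\cdot\xi)$ and
$$\Pi_I(v_I\cdot\xi)=\Pi_I(v\cdot\xi)-\Pi_I(v_J\cdot\xi)$$
are linear in $s$. Hence $v_I\in\mathcal E_t$ by (Aff), completing the proof of (11).

Now define the time-independent subspace
$$K=\{u\in\mathbb R^d:\kappa_r(z_{k_1},\dots,z_{k_{r-1}},u\cdot z)=0\text{ for all }r\ge3\text{ and all indices}\}.$$
By (F2), $v\cdot\xi(t)=u\cdot z(t)$ holds exactly when $u\in K$ and $v=(C+t)u$. Therefore $\mathcal E_t=(C+t)K$.

By (11), $R_t\Gamma(C+t)K\subset K$ for $t\in\mathcal T$. By rationality this holds for all $t>0$. Letting $t\to\infty$ gives $\Gamma K=K$.

Let $t\in\mathcal T$ and $v\in\mathcal E_t\cap\mathbb R^I$. Apply $\Pi_J$ to $v\cdot\xi(t)=(R_tv)\cdot z(t)$. By (8), $\mathsf B_tv$ is the $J$-part of $R_tv\in K$, so it lies in $K$. The same reasoning applies to $v\in\mathcal E_t\cap\mathbb R^J$. Finally, $\mathsf B_t$ vanishes on $\mathcal E_t^\perp$, by symmetry and (11). We conclude that
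$$\operatorname{ran}\mathsf B_t\subset K\qquad(t\in\mathcal T).\tag{12}$$

**Step 4: identifying $\beta$.**

Fix $t\in\mathcal T$ and write
$$C+t=\begin{pmatrix}C_1&C_0\\C_0^T&C_2\end{pmatrix},\qquad R_t=\begin{pmatrix}G_1&G_0\\G_0^T&G_2\end{pmatrix}.$$
Test (9) against $Z_aZ_b$, where $a\in I$ and $b\in J$. By (7), the left side gives $(C_0)_{ab}$. In the moment-cumulant expansion of the right side, the fourth cumulants sum to zero by (12). The pairings give
$$C_0=C_0\beta^TC_0-C_1\beta C_2.$$
The matrix $G_0$ solves the same equation, because $C_1G_0+C_0G_2=0$ and $G_0^TC_0+G_2C_2=1$.

The solution is unique. Indeed, put
$$\gamma=C_1^{1/2}(\beta-G_0)C_2^{1/2},\qquad Q=C_1^{-1/2}C_0C_2^{-1/2}.$$
Then $\gamma=Q\gamma^TQ$. Since $C+t$ is positive definite, $\|Q\|<1$, so $\gamma=0$. Hence
$$2\mathsf B_t=R_t-\Gamma R_t\Gamma\qquad(t\in\mathcal T).\tag{13}$$

**Step 5: the splitting.**

The subspace $N=K^\perp$ is $\Gamma$-invariant. By (12) and symmetry, $\mathsf B_tN=0$ for $t\in\mathcal T$. By (13) and rationality, $R_tu=\Gamma R_t\Gamma u$ for all $u\in N$ and $t>0$. Expansion at infinity gives $C^ru=\Gamma C^r\Gamma u$ for all $r\ge0$. Therefore
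$$V_I=\sum_{r\ge0}C^r(N\cap\mathbb R^I)\subset\mathbb R^I,\qquad V_J=\sum_{r\ge0}C^r(N\cap\mathbb R^J)\subset\mathbb R^J.$$
Both spaces are $C$-invariant. Their orthogonal complement $V=(V_I\oplus V_J)^\perp$ lies in $K$ and is invariant under $C$ and $\Gamma$.

Choose orthonormal coordinates $x^0,y^0,x^1,y^1$ along $V_I$, $V_J$, $V\cap\mathbb R^I$, $V\cap\mathbb R^J$, respectively. Cumulants of a trace are cyclically invariant. Thus every cumulant of order at least three with an entry from $(x^1,y^1)$ vanishes. The covariances between $(x^1,y^1)$ and $(x^0,y^0)$ also vanish. So $(x^1,y^1)$ is a semicircular family free from $(x^0,y^0)$.

It remains to show that $x^0$ and $y^0$ are free. Fix $t\in\mathcal T$. By (13), $\mathsf B_t$ vanishes on $V_I\oplus V_J$. Hence (9) expresses $g_t$ as a polynomial of trace zero in $x^1(t),y^1(t)$. By freeness, $\lambda_t(P)=0$ for every polynomial $P$ in the remaining variables.

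We finish with Voiculescu's argument that a vanishing liberation gradient implies freeness [V6]. We show, by induction on length, that every alternating product of centered polynomials in $x^0(t)$ and in $y^0(t)$ has trace zero. Length one is trivial. Larger odd lengths reduce to shorter ones by traciality. For even length we may take $P=p_1q_1\cdots p_rq_r$, with the $p$'s in $x^0(t)$. Then (7) telescopes to
$$0=\sum_{l=1}^r\big(\tau_t(p_1\cdots q_{l-1})\tau_t(p_l\cdots q_r)-\tau_t(p_1\cdots p_l)\tau_t(q_l\cdots q_r)\big).$$
By induction, only the term $\tau_t(P)$ survives.

Thus $x^0(t)$ and $y^0(t)$ are free. Their mixed cumulants do not depend on $t$, so $x^0$ and $y^0$ are free. Hence $z$ is split. ∎

## 4. Proof of Corollary B

Every microstate of a lift is a bi-free microstate, so $\sup_z\chi(z)\le\chi(X\sqcup Y)$ [CS2].

For the converse, fix a norm cutoff $R$ and a real number $c>\sup_z\chi(z)$. The tracial laws of $d$-tuples bounded by $R$ form a compact space, in which the laws of lifts form a closed subset. Each such law has an open neighborhood whose normalized logarithmic microstate volume has upper limit below $c$. Finitely many of these neighborhoods cover the lifts.

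By compactness, their union contains every law whose moments $\tau(p(x)q(y))$, up to some degree, are sufficiently close to the prescribed ones. It therefore contains the laws of all sufficiently accurate bi-free microstates. Thus $\chi_R(X\sqcup Y)\le c$, which proves the equality in (4).

The middle inequality of (4) is the theorem $\chi\le\chi^*$ of [BCG]. The last is (3).

The norms of the coordinates of a lift are determined by their marginal laws. So the laws of lifts form a compact set. If this set is nonempty, (F4) shows that $\sup_z\chi^*(z)$ is attained. The strictness assertion now follows from Theorem A.

For $n=m=1$, a split tuple is a free pair or a semicircular pair. These are lifts of product measures and of translated bi-free central limit distributions, respectively.

A free pair satisfies $\chi=\chi^*$, by additivity and the one-variable equality [V2, V5]. A semicircular pair becomes a free pair after a rotation, which preserves both entropies. So a split lift makes all terms in (4) equal. ∎

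*Remark.* Strict inequality occurs with both entropies finite. Start with any compactly supported planar law outside the two exceptional classes. The flow changes only the two variances among its bi-free cumulants, so its law at time $t$ is also outside them. The commuting lift $z$ has diagonal matrix microstates. Translating semicircular microstates by these and using asymptotic freeness gives $\chi(z(t))\ge\chi(\sqrt t\,s)$. Therefore
$$-\infty<\chi(X(t)\sqcup Y(t))<\chi^*(X(t)\sqcup Y(t))\qquad\text{for every }t>0.$$

## 5. Proof of Theorem C

Both partial traces of $\rho$ equal $1$. First assume that $\rho$ is bounded and invertible.

Work in $(A*W^*(S))\bar\otimes(B*W^*(T))$, and write $s=(S\otimes1,1\otimes T)$. Under the state $\tau(\rho\,\cdot)$, the tuples $X,Y,S,T$ have the joint law required in (2). Indeed, moments in this model and in the bi-free product satisfy the same recursion: pair a given semicircular letter with each other occurrence of that letter, and factor out the trace of the same-side word between them.

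In this section, $E_t$ is the trace-preserving expectation onto $W^*(X(t))\bar\otimes W^*(Y(t))$. The density at time $t$ is $\rho_t=E_t\rho$. Put
$$D(t)=-\tau(\log\rho_t)\ge0,$$
$$\mathcal J(t)=\Phi^*(X(t)\sqcup Y(t))-\Phi^*(X(t))-\Phi^*(Y(t)).$$
We show that $D$ is nonincreasing and that
$$\liminf_{h\downarrow0}\frac{D(t)-D(t+h)}h\ge\frac12\mathcal J(t)\qquad(t>0).\tag{14}$$
Lebesgue's theorem on monotone functions then gives $\frac12\int_0^\infty\mathcal J\le D(0)$. By (2), this is the required inequality.

**A determinant inequality.** The flow is a semigroup on laws, so we may rename any given time as time $0$. Put $r=\rho_h^{-1/2}\rho\rho_h^{-1/2}$. Multiplicativity of the Fuglede–Kadison determinant gives $D(0)-D(h)=-\tau(\log r)$.

For self-adjoint $H$ with $\|H\|<1$, we have
$$\tau(\log r)+\tau(\log(1-H))=\tau\big(\log(r^{1/2}(1-H)r^{1/2})\big)\le-\tau(rH).$$
Here we used $\log u\le u-1$ and $\tau(r)=1$. Thus
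$$D(0)-D(h)\ge\tau(rH)+\tau(\log(1-H)).\tag{15}$$
Taking $H=0$ proves monotonicity.

**Proof of (14).** After renaming a positive time as $0$, the bi-free conjugate variables $\zeta_k$ exist. So do the free conjugate variables $\eta_k$ of the separate tuples $X$ and $Y$. By (F3),
$$\mathcal J(0)=\sum_k\|\zeta_k-\eta_k\|^2=\sup_{(p_k)}\sum_k\Big(2\operatorname{Re}\varphi(p_k(\zeta_k-\eta_k))-\varphi(p_kp_k^*)\Big),\tag{16}$$
where the $p_k$ are polynomials in $X,Y$. Fix such polynomials and put
$$V_h=\sum_kp_k(X(h),Y(h))\,s_k,\qquad H=\sqrt h\,\rho_h^{1/2}(\operatorname{Re}V_h)\rho_h^{1/2}.$$
Then $\|H\|=O(\sqrt h)$. Also $\rho_h\to\rho$ in $L^2$, as one sees by approximating $\rho$ by polynomials in $X,Y$.

Semicircular integration by parts and (1) give
$$\tau(rH)=\sqrt h\operatorname{Re}\tau(\rho V_h)=h\operatorname{Re}\sum_k\varphi(p_k\zeta_k)+o(h).$$
By (F1), $E_hs_k=\sqrt h\,E_h\eta_k$. Hence
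$$\tau(H)=\sqrt h\operatorname{Re}\tau(\rho_hV_h)=h\operatorname{Re}\sum_k\varphi(p_k\eta_k)+o(h).$$
Finally, $E_0(s_k\rho s_l)=\delta_{kl}1$, because both partial traces of $\rho$ equal $1$. Therefore
$$\tau(H^2)\le h\,\tau(\rho_hV_h\rho_hV_h^*)=h\sum_k\varphi(p_kp_k^*)+o(h).$$
Insert these three estimates in (15), using
$$\tau(\log(1-H))=-\tau(H)-\tfrac12\tau(H^2)+O(h^{3/2}).$$
Dividing by $h$, letting $h\downarrow0$, and taking the supremum in (16) proves (14).

**General densities.** We may assume $\tau(\log\rho)>-\infty$. For $R>1$ put $q=\min(\rho,R)$, and set
$$a=1-(\mathrm{id}\otimes\tau)q,\qquad b=1-(\tau\otimes\mathrm{id})q,\qquad \delta=1-\tau(q).$$
Here $0\le a,b\le1$ and $\tau(a)=\tau(b)=\delta$. Define
$$\rho^{(R)}=(1-R^{-1})\big(q+\delta^{-1}a\otimes b\big)+R^{-1},$$
omitting the tensor term if $\delta=0$.

This density is bounded and invertible, and both its partial traces equal $1$. It converges to $\rho$ in $L^1$ as $R\to\infty$. Moreover,
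$$\tau(\log\rho^{(R)})\ge\log(1-R^{-1})+\tau(\log q)\longrightarrow\tau(\log\rho).$$
The inequality for $\rho$ follows from (F4).

**Sharpness.** Consider the bi-free central limit pair with variances $1$ and small covariance $c$. By [CS, Example 6.4],
$$\chi^*(X\sqcup Y)-\chi^*(X)-\chi^*(Y)=\tfrac12\log(1-c^2)=-\tfrac12c^2+O(c^4).$$
Its density with respect to $\sigma\otimes\sigma$, recorded in [CS, §3], is
$$\rho(u,v)=\frac{1-c^2}{(1-c^2)^2-c(1+c^2)uv+c^2(u^2+v^2)}=1+cuv+O(c^2).$$
Since $\tau(\rho-1)=0$, we get $\tau(\log\rho)=-c^2/2+O(c^3)$. Letting $c\to0$ proves optimality. ∎

## 6. An infinite gap

We need a convenient form of the planar conjugate variable formula; compare [CS, Proposition 2.22]. Let $\alpha$ be a compactly supported law on $\mathbb R$ with free conjugate variable $\eta$. Put
$$Lf(u)=\int\frac{f(u')-f(u)}{u'-u}\,d\alpha(u').$$
For functions of two variables, let $L_1$ and $L_2$ denote this operator in the first and second variable.

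**Lemma 3.** Suppose $\mu=\rho\,\alpha\otimes\alpha$ has both marginals $\alpha$. Assume $\rho$ is positive almost everywhere and is $C^1$ near $(\operatorname{supp}\alpha)^2$. Then a commuting pair with law $\mu$ satisfies
$$\Phi^*(X\sqcup Y)=2\Phi^*(\alpha)+\iint\frac{(L_1\rho)^2+(L_2\rho)^2}{\rho}\,d\alpha\,d\alpha,$$
provided the integral is finite.

*Proof.* The conjugate relation $\int f\eta\,d\alpha=\int Lf\,d\alpha$ extends from polynomials to $C^1$ functions. Apply it to $p(\cdot,v)\rho(\cdot,v)$, where $p$ is a polynomial. The product rule for divided differences gives
$$\iiint\frac{p(u,v)-p(u',v)}{u-u'}\,\rho(u,v)\,d\alpha^{\otimes3}=\iint p\,\big(\eta(u)\rho-L_1\rho\big)\,d\alpha^{\otimes2}.$$
By (1), $\zeta_1=\eta(u)-L_1\rho/\rho$. The two summands are orthogonal in $L^2(\mu)$, since $\int L_1\rho\,d\alpha(v)=L1=0$. The right variable is treated in the same way. ∎

**Proof of Theorem D.** Below, $c$ denotes a positive absolute constant that may change from line to line.

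*A function with well-distributed signs.* For $l\ge0$, let
$$A_l=\{\theta\in[0,1):\{4^l\theta\}<2^{-l}\},$$
where the inner braces denote the fractional part. Since $|A_l|=2^{-l}$, almost every $\theta$ belongs to a last set $A_l$. Define $g(\theta)=(-1)^l$ for that $l$. Extend $g$ to $\mathbb R$ by $g(\theta+1)=-g(\theta)$.

Let $Q\subset[0,1)$ be a 4-adic interval of length $4^{-l}$, with $l\ge1$. Then $Q\cap A_l$ is its initial segment, of length $8^{-l}$. For $l'>l$, this segment meets $A_{l'}$ in measure at most $8^{-l'}+2^{-l'}8^{-l}$. Summing over $l'$ shows that $g=(-1)^l$ on a subset of $Q$ of measure at least $(1-\frac17-\frac12)8^{-l}$.

Using two consecutive generations, we conclude that each sign of $g$ occupies a proportion at least $c\min(\ell,1)^{1/2}$ of every interval of length $\ell$.

For $N\ge1$, define an odd function $f_N:[-2,2]\to\{\pm1\}$ almost everywhere by
$$f_N(2\cos\theta)=g(N\theta)\qquad(0\le\theta<\pi/2).$$
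It has $\sigma$-mean zero, and $f_N\to0$ weakly in $L^2(\sigma)$. In the coordinate $\theta\in[0,\pi]$, each sign occupies a proportion at least $c\ell^{1/2}$ of every interval of length $\ell\le1$, uniformly in $N$.

Let $(X,Y)$ have the law
$$\mu_N=(1+f_N\otimes f_N)\,\sigma\otimes\sigma.$$

*Every lift has entropy $-\infty$.* For a lift $(x,y)$, the moment identities extend from polynomials to functions in $L^2(\sigma)$. They give $\tau(f_N(x)f_N(y))=1$. Both factors are self-adjoint unitaries, so $f_N(x)=f_N(y)$. This is a nonscalar central element of $W^*(x,y)$.

Dabrowski [D] proved that a self-adjoint tuple of at least two variables with $\chi^*>-\infty$ generates a factor. Hence $\chi^*(x,y)=-\infty$.

*The bi-free entropy is almost maximal.* Let $U_p$ be the orthonormal Chebyshev polynomials for $\sigma$. Let $P_rU_p=r^pU_p$, for $0<r<1$, be the free Ornstein–Uhlenbeck semigroup. Its standard Markov kernel is
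$$P_rf(2\cos\theta)=\frac2\pi\int_0^\pi\frac{(1-r^2)\sin^2\psi}{|1-re^{i(\theta-\psi)}|^2\,|1-re^{i(\theta+\psi)}|^2}\,f(2\cos\psi)\,d\psi.$$

Put $\delta=1-r$. Suppose $\theta\le\pi/2$ and $\psi\in[\theta+\delta/2,\theta+\delta]$. The two moduli in the denominator are at most $2\delta$ and $4\psi$, and $\sin\psi\ge c\psi$. So the kernel is at least $c/\delta$ on this interval. It therefore gives mass at least $c\sqrt\delta$ to each sign of $f_N$. By symmetry, the same holds for $\theta\ge\pi/2$. Thus
$$\|P_rf_N\|_\infty\le1-c\sqrt{1-r}.\tag{17}$$

Now put $r=(1+t)^{-1/2}$ and $h=P_rf_N$. The variables $X$ and $rX(t)$ are standard semicircular variables forming a semicircular family with covariance $r$. Hence $E_tf_N(X)=h(rX(t))$. By the description of the flow in Section 5, $(rX(t),rY(t))$ has the smooth density $1+h\otimes h$ with respect to $\sigma\otimes\sigma$.

For $\alpha=\sigma$ we have $LU_0=0$ and $LU_p=U_{p-1}$ [CS, §8], so $\|Lh\|_2\le\|h\|_2$. Lemma 3, scaling and (17) give
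$$\Phi^*(X(t)\sqcup Y(t))=\frac{2+e_N(r)}{1+t},\qquad 0\le e_N(r)\le\frac{2\|P_rf_N\|_2^4}{c\sqrt{1-r}}.$$
Substitution in (2) yields
$$\log(2\pi e)-\chi^*(X\sqcup Y)=\int_0^1e_N(r)\,\frac{dr}r.$$
We have $\|P_rf_N\|_2\le r$, since $f_N$ has mean zero. We also have $\|P_rf_N\|_2\to0$ for each $r$, since $P_r$ is compact. By dominated convergence, the integral tends to zero as $N\to\infty$. ∎

## 7. Two further questions

**Additivity of Fisher information does not imply bi-freeness** ([CS, Question 8.1]).

Let $\alpha$ be the equal mixture of the semicircle laws on $[-6,-2]$ and $[2,6]$. Charlesworth and Skoufranis observed that $\Phi^*(\alpha)<\infty$ and $L(1/u)=0$. They left open whether this leads to a counterexample.

Take $\rho(u,v)=1+1/(uv)$, which is at least $3/4$ on the support. Both marginals of $\rho\,\alpha\otimes\alpha$ equal $\alpha$, and $L_1\rho=L_2\rho=0$. Lemma 3 gives
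$$\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)<\infty.$$
But $\varphi(XY)=1$ and $\varphi(X)=\varphi(Y)=0$. So $(X,1)$ and $(1,Y)$ are not bi-free.

**Finite Fisher information does not put all polynomial tensors in the adjoint domain** ([CS, Question 3.11]).

For a commuting pair, the flipped difference quotient is
$$\hat\partial(X^aY^b)=\sum_{l=0}^{a-1}X^l\otimes X^{a-1-l}Y^b.$$
The question asks whether $1\otimes1\in\operatorname{dom}\hat\partial^*$ forces $\mathbb C[X]\otimes\mathbb C[X,Y]\subset\operatorname{dom}\hat\partial^*$.

Take $\alpha=\sigma$ and $h(u)=(1-2u^2)/(1+2u^2)$. Since $\int(1+2u^2)^{-1}d\sigma=\frac12$, we have $\int h\,d\sigma=0$ and $Lh=-2u/(1+2u^2)$. Let $\mu=\rho\,\sigma\otimes\sigma$, where
$$\rho(u,v)=1-h(u)h(v)=\frac{4(u^2+v^2)}{(1+2u^2)(1+2v^2)}.$$
The integrand in Lemma 3 is bounded. Hence $\Phi^*(X\sqcup Y)<\infty$, and $1\otimes1\in\operatorname{dom}\hat\partial^*$ by [CS, Theorem 3.7].

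For every polynomial $p$, telescoping gives
$$\langle\hat\partial p,\;X\otimes1-1\otimes X\rangle=\int p\,d(\sigma\otimes\sigma)-\int p\,d\mu.$$
If $X\otimes1-1\otimes X$ were in the adjoint domain, this functional would be bounded on $L^2(\mu)$. That would force $1/\rho\in L^2(\mu)$. However, $\iint\rho^{-1}d\sigma\,d\sigma$ diverges at the origin. The answer is therefore negative.
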